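\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\gm{{\mathfrak m}}
\def\ga{{\mathfrak a}}
\def\Hilb{\mathop{\rm Hilb}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}}

\begin{document}

\title{\bf $k$-regular maps and Hilbert schemes:\\ the compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification.}
57N35, 41A05, 14C05, 55R80.}
\footnotetext{{\it Key words and phrases.} $k$-regular maps, interpolation
spaces, surfaces, punctual Hilbert schemes, hook lengths, configuration
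spaces.}}

\begin{abstract}
Using the punctual Hilbert scheme of two crossing planes, we prove that
every compact connected surface has a $k$-regular map into $\R^{2k+1}$,
and into $\R^{2k}$ if its boundary is nonempty. For every even $k$, both
bounds are best possible.
\end{abstract}

\section{Introduction}

A continuous map $f:X\to\R^N$ is {\it $k$-regular} if it sends any $k$
distinct points to linearly independent vectors. Equivalently, arbitrary
values at any $k$ points of $X$ can be interpolated by a linear combination
of the coordinates of $f$. The problem of finding the least such $N$, denoted
$N(X,k)$, has its origin in Chebyshev approximation, and was brought to
topology by Borsuk \cite{Bo} (see \cite{BRS}, \cite{V}, \cite{Bg},
\cite{BJJM}).

For a manifold of dimension $n$, general position gives
$N\le (n+1)k$ (\cite{BRS}, \cite{V}). For the plane one can do much better:
\begin{equation}\label{plane}
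2k-\alpha(k)\ \le\ N(\R^2,k)\ \le\ 2k-1\,,
\end{equation}
where $\alpha(k)$ is the number of ones in the binary expansion of $k$. The
lower bound is a theorem of F.~Cohen and Handel \cite{CH}, and the upper bound
comes from the map $z\mapsto(1,z,\ldots,z^{k-1})$. For an arbitrary surface,
this leaves a gap between about $2k$ and $3k$. On an orientable surface of
genus $g$ one can replace the powers of $z$ by meromorphic functions, and
the Riemann--Roch theorem leads to the bound $2k+2g$. This is no better than
general position when $2g\ge k$, and it says nothing about the M\"obius band.
As far as we know, $3k$ has remained the best bound valid for all surfaces.

We show that $2k+1$ functions suffice on {\it every} compact connected
surface, and that $2k$ suffice if the surface has boundary. For even $k$,
these are the exact values of $N(M,k)$ for, respectively, all closed
nonorientable surfaces of genus at least $k-1$, and all surfaces with
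boundary of genus at least $k/2$. The precise statement is Theorem
\ref{main} in Section \ref{result}. In particular, for every even $k$, the
least dimension which serves all surfaces is $2k+1$. The case $k=2$
corresponds to the fact that all surfaces embed in $\R^4$, but not all in
$\R^3$.

Our starting point is an idea of Buczy\'nski, Januszkiewicz, Jelisiejew and
Micha\l ek \cite{BJJM}. To construct a $k$-regular map on a small ball in
$\R^n$, they avoid only the limits of secant spaces at the center of the
ball, and these limits are controlled by a punctual Hilbert scheme.
A surface of positive genus does not fit in a small disc. However, every
surface with boundary fits in an arbitrarily small neighborhood of a
{\it singular} point of the surface $xy=0$. We show that passing from a
smooth point to this singular point costs just one more function. The
computation reduces to counting hooks in Young diagrams.

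Lower bounds for $N(X,k)$ are usually obtained from Stiefel--Whitney classes
on configuration spaces (see \cite{CH}, \cite{H}, \cite{K}, \cite{Re}). We
use these classes for surfaces with boundary. The additional dimension for
closed nonorientable surfaces is detected by an Euler class.

\smallskip

We do not determine all the numbers $N(M,k)$. For odd $k$, and for closed
orientable surfaces of genus $g\ge 10$, our bounds differ by one even when
$g$ is large. For arbitrary $M$ and $k$, they differ by at most
$\alpha(k)+1$.

\section{Reminder on $k$-regular maps and surfaces}

All our spaces are infinite, so a $k$-regular map is also $(k-1)$-regular.
If $X$ embeds in $X'$, then $N(X,k)\le N(X',k)$.

By a {\it surface} we mean a compact connected $2$-manifold, possibly with
boundary. Its {\it genus} is the number of its handles in the orientable
case, and the number of its cross-caps in the nonorientable case.

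\begin{lemma}\label{puncture}
For a closed surface $M$ and $p\in M$, we have
$$
N(M,k)\le N(M\setminus\{p\},k)+1\,.
$$
\end{lemma}
\proof
Let $f$ be $k$-regular on $M\setminus\{p\}$. Dividing by its norm, we may
assume that $f$ is bounded. Let $\rho$ be a continuous function on $M$ which
vanishes exactly at $p$. Then $(1,\rho f)$ extends continuously to $M$, with
the value $(1,0)$ at $p$. Consider a linear relation among its values at $k$
distinct points. The coordinates $\rho f$ show that the coefficients of the
points other than $p$ vanish. The first coordinate then gives the same for
$p$.
\qed

\medskip

Let
$$
B=\{(x,y,z)\in\R^3:\ xy=0\}\,.
$$
This is a book with four half-planes $H_1,\ldots,H_4$ as its pages, and with
the $z$-axis as its spine. The next lemma is classical, and three pages are
enough for it (cf.\ \cite{A}).

\begin{lemma}\label{book}
Every surface with nonempty boundary embeds in every neighborhood of the
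origin in $B$.
\end{lemma}
\proof
By the classification of surfaces, such a surface is obtained from a disc by
attaching, side by side, some untwisted bands, some pairs of interlaced
untwisted bands, and some twisted bands. Take for the disc a comb in $H_1$
which meets the spine exactly along the attaching intervals, all of the same
small length.

An untwisted band is realized by a half-annulus in $H_2$. An interlaced pair
is realized by one half-annulus in $H_2$ and one in $H_3$. For a twisted band
with consecutive attaching intervals $J$ and $J'$, choose a third interval
$J''$ of the spine between them; it does not meet the comb. Join $J$ to $J''$
by a half-annulus in $H_2$, and $J''$ to $J'$ by a half-annulus in $H_3$.
Each half-annulus reverses the direction of the interval, so this band is
twisted.

Finally, $B$ is invariant under dilations.
\qed

\medskip

We shall also need the graph $K=K_{3,3}$, together with the cycle which
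underlies van Kampen's proof of its nonplanarity \cite{vK}. Let $e_{ij}$,
where $i,j\in\Z/3$, be the edge going from the $i$th vertex on the first side
to the $j$th vertex on the second side. Let $\widetilde P\subset K\times K$
be the union of the squares $e\times e'$, where $e,e'$ are disjoint edges.
It has $30$ vertices, $72$ edges and $36$ squares, and the link of each
vertex is a $4$-cycle or a $6$-cycle. Hence $\widetilde P$ is a closed
surface. It is oriented by the cycle
\begin{equation}\label{cycle}
[\widetilde P]=\sum_{i,j\in\Z/3}\ \sum_{a,b=\pm1}
ab\ \, e_{ij}\times e_{i+a,\,j+b}\,.
\end{equation}
The exchange of the two factors acts freely on $\widetilde P$. It sends the
chain $e\times e'$ to $-e'\times e$, so it changes the sign of
(\ref{cycle}). Thus $\widetilde P$ is the orientation cover of the quotient
$P$. Since $\chi(P)=-3$ is odd, we have
\begin{equation}\label{w1}
w_1(P)^2\ne 0\,.
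\end{equation}

Draw $K$ on the sphere with a single crossing, and remove a small open square
around the crossing. What remains is a square with four loose ends at the
midpoints of its sides, and opposite ends belong to the same edge. Gluing
the opposite sides, we obtain the {\it standard embeddings} of $K$ in the
torus, in the Klein bottle and in the projective plane. In each of them, $K$
meets each of the two glued sides in one point, interior to an edge.

\section{Reminder on Hilbert schemes and hooks}\label{hilbert}

Let $\gm=(x,y,z)\subset\C[x,y,z]$, and set
$$
R_k=\C[x,y,z]/\bigl((xy)+\gm^k\bigr)\,.
$$
The {\it rank} of a linear functional $\mu$ on a commutative algebra is the
rank of the bilinear form $(f,f')\mapsto\mu(ff')$. The radical of this form
is an ideal on which $\mu$ vanishes, and its colength is the rank of $\mu$.
The following is a variant of a notion from \cite{BJJM}.

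\begin{definition}
The {\rm areole} $\ga_k\subset R_k^*$ is the set of functionals of rank at
most $k$.
\end{definition}
It is a Zariski closed cone, being defined by the vanishing of minors.

\smallskip

The Hilbert scheme $\Hilb^d$ of ideals of colength $d$ in $\C[u,v]$ is smooth
and quasi-projective. The ideals supported at the origin form a projective
subvariety $\Hilb^d_0$. The torus $T=(\C^*)^2$ acts on $\C^2$ by the
characters $t_1,t_2$, and hence acts on $\Hilb^d$. Its fixed points are the
monomial ideals $J_\lambda$, indexed by the partitions $\lambda$ of $d$. The
monomials $u^iv^j\notin J_\lambda$ correspond to the boxes $(i,j)$ of
$\lambda$, and we call $i-j$ the {\it content} of the box $(i,j)$.

For a box $s$, let $a(s)$, $\ell(s)$ and $h(s)=a(s)+\ell(s)+1$ be its arm, leg
and hook lengths. The character of the tangent space to $\Hilb^d$ at
$J_\lambda$ is (see \cite{ES}, \cite[Chapter 5]{N2})
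\begin{equation}\label{tangent}
\sum_{s\in\lambda}\Bigl(t_1^{\,\ell(s)+1}\,t_2^{-a(s)}
+t_1^{-\ell(s)}\,t_2^{\,a(s)+1}\Bigr)\,.
\end{equation}

We use the theorem of Bia\l ynicki-Birula \cite{BB} in the following form.
Let $\C^*$ act on a smooth quasi-projective variety, and let $q$ be an
isolated fixed point. Then the set of points which tend to $q$ as
$t\to\infty$ is locally closed, and its dimension is the number of negative
weights of the tangent space at $q$.

\begin{lemma}\label{hooks}
For any $n\ge1$, a partition has at least as many boxes with content
divisible by $n$ as boxes with hook length divisible by $n$.
\end{lemma}
\proof
If exactly $w$ hook lengths of $\lambda$ are divisible by $n$, then $\lambda$
is obtained from its $n$-core by adding successively $w$ rim hooks of length
$n$ (see \cite[Section 2.7]{JK}). The contents of the boxes of such a rim
hook are $n$ consecutive integers, and one of them is divisible by $n$.
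\qed

\section{Main result and its proof}\label{result}

\begin{theorem}\label{main}
Let $M$ be a compact connected surface of genus $g$, and let $k\ge2$.
\begin{itemize}
\item[{\rm (i)}] If $M$ has nonempty boundary, then $N(M,k)\le 2k$. Equality
holds if $k$ is even and $k\le 2g$.
\item[{\rm (ii)}] If $M$ is closed, then $N(M,k)\le 2k+1$. Equality holds if
$M$ is nonorientable, $k$ is even and $k\le g+1$.
\item[{\rm (iii)}] If $M$ is closed and orientable, and $g\le 9$, then
$N(M,k)\le 2k$. Equality holds if $k$ is even and $k\le 2g$.
\end{itemize}
\end{theorem}

We prove first the upper bounds in (i) and (ii), then the lower bounds, and
last the upper bound in (iii). The key estimate is the following.

\begin{proposition}\label{areole}
We have $\dim\ga_k\le 2k$.
\end{proposition}
We postpone its proof to the Appendix.

\begin{proposition}\label{local}
There are $2k$ real polynomials in $x,y,z$ which define a $k$-regular map on
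a neighborhood of the origin in $B$.
\end{proposition}
\proof
This is the limit argument of \cite{BJJM}, applied at a singular point. The
elements of $R_k$ are the linear forms on $R_k^*$. By Proposition
\ref{areole}, the only common zero on $\ga_k$ of $2k$ general linear forms is
$0$. Since real points are Zariski dense in $R_k^{2k}$, we can choose real
polynomials $f_1,\ldots,f_{2k}$ with this property.

Suppose that $(f_1,\ldots,f_{2k})$ is not $k$-regular on any neighborhood of
the origin in $B$. Then there is a sequence of nonzero functionals on
$\C[x,y,z]$,
$$
\mu_\nu(f)=\sum_{i=1}^k c_{\nu i}\,f(p_{\nu i})\,,
$$
which vanish on $f_1,\ldots,f_{2k}$, where $p_{\nu1},\ldots,p_{\nu k}$ are
distinct points of $B$ tending to the origin as $\nu\to\infty$. Polynomials of
degree less than $k$ interpolate at any $k$ points. So we can normalize
$\mu_\nu$ by requiring that the maximum of $|\mu_\nu|$ on the monomials of
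degree less than $k$ be $1$.

Write a monomial of degree at least $k$ as $w\,s_1\cdots s_k$, where $w$ is a
monomial and $s_i\in\{x,y,z\}$. The identity
$$
\mu_\nu\Bigl(w\prod_{i=1}^k\bigl(s_i-s_i(p_{\nu i})\bigr)\Bigr)=0
$$
expresses $\mu_\nu(w\,s_1\cdots s_k)$ through the values of $\mu_\nu$ on
monomials of lower degree, with coefficients tending to $0$. By induction on
the degree, $\mu_\nu$ tends to $0$ on every monomial of degree at least $k$.

Hence a subsequence of $(\mu_\nu)$ converges pointwise to a nonzero
functional $\mu$, which vanishes on $\gm^k$ and on the ideal $(xy)$. Each
$\mu_\nu$ has rank at most $k$, and so has $\mu$. Thus $\mu$ is a nonzero
element of $\ga_k$ which vanishes on $f_1,\ldots,f_{2k}$, a contradiction.
\qed

\medskip

Lemma \ref{book} and Proposition \ref{local} give the upper bound in (i). If
$M$ is closed, then $M\setminus\{p\}$ is homeomorphic to the interior of a
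surface with boundary, and Lemma \ref{puncture} gives the upper bound in
(ii).

\bigskip

We pass to the lower bounds. Let $F(M,k)\subset M^k$ be the space of ordered
$k$-tuples of distinct points. Call a rational cohomology class
{\it alternating} if the symmetric group acts on it by the sign character.
The next lemma is known (cf.\ \cite{BCT}); we include a short argument.

\begin{lemma}\label{alt}
For a closed surface $M$, every alternating class in $H^*(F(M,k);\Q)$ is the
restriction of a class on $M^k$.
\end{lemma}
\proof
Let $U_r\subset M^k$ be the open set of tuples with at least $r$ distinct
entries, so that $U_1=M^k$ and $U_k=F(M,k)$. Taking alternating parts is an
exact functor over $\Q$. It is therefore enough to show that
$H^*(U_r,U_{r+1};\Q)$ has no nonzero alternating class for $1\le r<k$.

The set $U_r\setminus U_{r+1}$ is a disjoint union of closed submanifolds
$\Delta_\pi$ of $U_r$, indexed by the partitions $\pi$ of $\{1,\ldots,k\}$
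into $r$ blocks. By the Thom isomorphism,
$$
H^*(U_r,U_{r+1};\Q)=\bigoplus_\pi H^{*-2(k-r)}(\Delta_\pi;\Q_\pi)\,,
$$
where $\Q_\pi$ is the orientation system of the normal bundle. Take a
transposition inside a block of $\pi$. It fixes $\Delta_\pi$ pointwise, and its
$(-1)$-eigenspace in each normal space has dimension $2$. So it acts as the
identity on the summand indexed by $\pi$. The component of an alternating
class in this summand is therefore zero.
\qed

\begin{proposition}\label{lower}
Let $M$ be a surface of genus $g$, let $k\ge2$, and set
$m=\lfloor k/2\rfloor$.
\begin{itemize}
\item[{\rm (a)}] If $g\ge m$, then $N(M,k)\ge k+2m$.
\item[{\rm (b)}] If $M$ is closed and nonorientable, and $g\ge 2m-1$, then
$N(M,k)\ge k+2m+1$.
\end{itemize}
\end{proposition}
\proof
(a) We follow the method of \cite{CH} and \cite{H}. Let $f:M\to\R^N$ be
$k$-regular. Let $\widetilde\eta$ be the vector bundle of rank $N-k$ on
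$F(M,k)$ whose fiber at $(p_1,\ldots,p_k)$ is the orthogonal complement of
$f(p_1),\ldots,f(p_k)$.

The standard embeddings, one for each handle or cross-cap, provide $m$
disjoint copies of $K$ in $M$. Any such family of copies defines an embedding
$$
\iota:\widetilde P^{\,m}\to F(M,k)\,,
$$
in which the $i$th pair of points lies on the $i$th copy. If $k$ is odd, the
last point is kept fixed outside the copies.

The bundle $\iota^*\widetilde\eta$ descends to a bundle $\eta$ on $P^m$. The
vectors $f(p_{2i-1})+f(p_{2i})$ and $f(p_{2i-1})-f(p_{2i})$ span,
respectively, a trivial line bundle and the orientation bundle of the $i$th
factor of $P^m$. Let $u_i$ be the first Stiefel--Whitney class of this
factor. Then
$$
w(\eta)=\prod_{i=1}^m(1+u_i)^{-1}=\prod_{i=1}^m(1+u_i+u_i^2)\,,
$$
and by (\ref{w1}),
\begin{equation}\label{top}
w_{2m}(\eta)=u_1^2\cdots u_m^2\ne0\,.
\end{equation}
Hence $N-k\ge 2m$.

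\smallskip

(b) Write $M=Q\,\#\,\Sigma$, where $Q$ is the projective plane if $g$ is odd
and the Klein bottle if $g$ is even, and where $\Sigma$ is orientable. The
genus of $\Sigma$ is at least $m-1$. Take for the first copy of $K$ the
standard one in $Q$, and put the other copies in the handles of $\Sigma$.

We claim that the image of $[\widetilde P]$ in $H_2(M^2;\Q)$, for the first
copy, is zero. Since $K$ is a graph, we only have to check that
$\varphi\times\psi$ vanishes on $[\widetilde P]$ for
$\varphi,\psi\in H^1(M;\Q)$. The circle along which the connected sum is made
bounds an orientable surface. So $\varphi$ and $\psi$ vanish on this circle,
and their restrictions to $K$ come from $H^1(Q;\Q)$. For the projective plane,
this group is zero. For the Klein bottle, it is pulled back from the circle by
a fibration which has one of the glued sides of the square as a fiber. This
fiber meets $K$ only at an interior point of one edge $e$. The restrictions of
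$\varphi$ and $\psi$ are thus represented by multiples of the cochain dual to
$e$. As $e\times e$ does not occur in (\ref{cycle}), the claim follows.
Consequently,
\begin{equation}\label{zero}
\iota_*[\widetilde P^{\,m}]\ \ \hbox{has zero image in}\ \
H_{2m}(M^k;\Q)\,.
\end{equation}

By (\ref{top}), we only need to exclude the case $N=k+2m$. In this case
$\widetilde\eta$ has rank $2m$. Orient it as the complement of the ordered
frame $f(p_1),\ldots,f(p_k)$. Its rational Euler class is alternating, so by
Lemma \ref{alt} and (\ref{zero}), the Euler number of
$\iota^*\widetilde\eta$ is zero.

On the other hand, by (\ref{top}), a transversal section of $\eta$ has an odd
number of zeros. Each of them lifts to $2^m$ zeros on $\widetilde P^{\,m}$.
These $2^m$ zeros have the same sign, because exchanging the points of one
pair reverses the orientations of both $\widetilde P^{\,m}$ and
$\iota^*\widetilde\eta$. So the Euler number is an odd multiple of $2^m$, a
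contradiction.
\qed

\medskip

For even $k$, Proposition \ref{lower} gives all the lower bounds in the
theorem. It remains to prove the upper bound in (iii). For the sphere, it
follows from (\ref{plane}) and Lemma \ref{puncture}. For the other genera we
use real $K3$ surfaces. Besides the surjectivity of the period map and the
strong Torelli theorem (see \cite{Hu}), we need two results.

\begin{itemize}
\item[--] (Nikulin \cite[\S3.10]{Ni}.) Let $c$ be an antiholomorphic
involution of a $K3$ surface. Suppose that the invariant lattice of $c^*$ in
$H^2$ has rank $r$ and discriminant group $(\Z/2)^r$, and is not isomorphic
to $U(2)\oplus E_8(-2)$. Then the fixed set of $c$ is a closed connected
orientable surface of genus $11-r$. Here $U$ is the hyperbolic plane.
\item[--] (Voisin \cite[Section 2]{Vo}, following Lazarsfeld.) Let $S$ be a
$K3$ surface whose Picard group is generated by an ample line bundle
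${\cal L}$ with ${\cal L}^2\ge 4k-4$. Then
$H^0(S,{\cal L})\to H^0(Z,{\cal L}|_Z)$ is surjective for every subscheme $Z$
of length $k$.
\end{itemize}

\begin{proposition}\label{k3}
Let $M$ be a closed orientable surface of genus $g$, where $1\le g\le 9$.
Then $N(M,k)\le 2k$ for every $k\ge2$.
\end{proposition}
\proof
Write the $K3$ lattice as $\Lambda=U\oplus U\oplus\Lambda'$, where
$\Lambda'=U\oplus E_8(-1)^{\oplus2}$. Each copy of $E_8$ has four pairwise
orthogonal simple roots, so we can choose $9-g$ such roots in
$E_8(-1)^{\oplus 2}$. Let $\sigma$ be the involution of $\Lambda$ which
exchanges the first two summands, and acts on $\Lambda'$ as minus the product
of the reflections in the chosen roots. Its invariant lattice is
$$
\Lambda_+=U(2)\oplus\langle-2\rangle^{\oplus(9-g)}\,,
$$
and its anti-invariant lattice $\Lambda_-$ has two positive squares. Take a
primitive vector $\xi$ in the first summand $U$, with $\xi^2=2k-2$. Then
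$L=\xi-\sigma\xi\in\Lambda_-$ is primitive, and $L^2=4k-4$.

Choose very general vectors $\omega_+\in\Lambda_+\otimes\R$ and
$\omega_-\in(\Lambda_-\cap L^\perp)\otimes\R$ of positive square, and scale
them to have the same square. Let $S$ be a marked $K3$ surface with period
$\omega_++i\omega_-$. Its Picard lattice is $\Z L$. Changing the sign of $\xi$
if necessary, we may assume that $L$ is the class of an ample line bundle
${\cal L}$.

The isometry $\sigma$ sends the period and the ample class $-L$ of the
conjugate surface to the period and the ample class $L$ of $S$. By the Torelli
theorem, $\sigma=c^*$ for an antiholomorphic involution $c$ of $S$. The
lattice $\Lambda_+$ has rank $11-g$, and for $g=1$ it contains a vector of
square $-2$, unlike $U(2)\oplus E_8(-2)$. By Nikulin's theorem, we may
identify the fixed set of $c$ with $M$. Since $c^*L=-L$ and $c$ has a fixed
point, $c$ lifts to an antiholomorphic, fiberwise antilinear involution
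$\tau$ of ${\cal L}$.

The real line bundle on $M$ fixed by $\tau$ is trivial. Indeed, let
${\cal F}$ be the topological complex line bundle with first Chern class
$\xi$. Topologically,
${\cal L}\cong{\cal F}\otimes\overline{c^*{\cal F}}$, and exchanging the
factors gives a second antilinear involution $\tau'$ over $c$. Its fixed line
bundle on $M$ is oriented by the tensors $v\otimes\bar v$, so it is trivial.
As $S$ is simply connected, we have $\tau=\theta^2\tau'$ for a continuous
function $\theta:S\to\C^*$. On $M$ we have $|\theta|=1$, since $\tau$ and
$\tau'$ are involutions. Multiplication by $\theta$ therefore identifies the
two fixed line bundles.

The $\tau$-invariant sections of ${\cal L}$ thus restrict to real functions on
$M$. They form a real vector space of dimension $h^0({\cal L})=L^2/2+2=2k$. By
Voisin's result, they interpolate at any $k$ points of $M$.
\qed

\medskip

This completes the proof of Theorem \ref{main}. Together with (\ref{plane})
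and Proposition \ref{lower}(b), it gives

\begin{corollary}
For every compact connected surface $M$ and every $k\ge2$,
$$
2k-\alpha(k)\ \le\ N(M,k)\ \le\ 2k+1\,.
$$
The least $N$ such that all compact connected surfaces have $k$-regular maps
into $\R^N$ is $2k+1$ if $k$ is even, and is $2k$ or $2k+1$ if $k$ is odd.
\end{corollary}

\section{Appendix: The areole of two crossing planes}

We prove Proposition \ref{areole}. Up to order $k$, the surface $xy=0$ cannot
be told apart from a Kleinian singularity. Indeed, fix $n\ge k$, and set
$$
\Gamma=\{(\zeta,\zeta^{-1}):\ \zeta^n=1\}\subset T\,.
$$
With $x=u^n$, $y=v^n$ and $z=uv$, the ring of invariants is
$$
A=\C[u,v]^\Gamma=\C[x,y,z]/(xy-z^n)\,.
$$
Since $z^n\in\gm^k$, we have
\begin{equation}\label{same}
A/\gm^kA=R_k\,.
\end{equation}

For $d,l\ge1$, let $Z_{d,l}\subset\Hilb^d_0$ be the set of $\Gamma$-invariant
ideals $J$ such that
$$
\bigl(\C[u,v]/J\bigr)^\Gamma=A/(J\cap A)
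$$
has dimension $l$. This dimension is locally constant on
$(\Hilb^d_0)^\Gamma$. Hence $Z_{d,l}$ is a projective variety, possibly
reducible or empty, and it is stable under $T$.

The following lemma is an instance of Nakajima's theorem that the central
fibers of quiver varieties are Lagrangian \cite{N1}. In our case it can be
read off the Young diagrams.

\begin{lemma}\label{dimZ}
We have $\dim Z_{d,l}\le l$.
\end{lemma}
\proof
Let $\C^*$ act through $t\mapsto(t,t^b)\in T$, where $b$ is a large positive
integer. Its fixed points on $\Hilb^d$ are then the ideals $J_\lambda$. It
also acts on $H=(\Hilb^d)^\Gamma$, which is smooth, being the fixed locus of
a finite group. Since $Z_{d,l}$ is projective, each of its points tends, as
$t\to\infty$, to one of the finitely many ideals $J_\lambda\in Z_{d,l}$. By
the theorem of Bia\l ynicki-Birula, it suffices to show that the tangent space
to $H$ at such an ideal has at most $l$ negative weights.

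This tangent space is the $\Gamma$-invariant part of (\ref{tangent}). The two
characters attached to a box $s$ restrict to $\Gamma$ as $\zeta^{h(s)}$ and
$\zeta^{-h(s)}$. So only the boxes with hook length divisible by $n$
contribute. The product of the two characters is $t_1t_2$, which has positive
weight $1+b$. So each box contributes at most one negative weight.

By Lemma \ref{hooks}, the number of negative weights is thus at most the
number of boxes of $\lambda$ with content divisible by $n$. These boxes index
the $\Gamma$-invariant monomials outside $J_\lambda$, and there are exactly
$l$ of them.
\qed

\medskip

Let $E_{d,l}$ be the vector bundle of rank $l$ on $Z_{d,l}$ with fiber
$\bigl(A/(J\cap A)\bigr)^*$ at $J$. By the lemma, its total space has
dimension at most $2l$. Suppose that $l\le k$. The algebra $A/(J\cap A)$ is
local of length $l$, so it is annihilated by $\gm^k$. By (\ref{same}), it is a
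quotient of $R_k$, and we get a morphism
\begin{equation}\label{morph}
E_{d,l}\longrightarrow R_k^*\,.
\end{equation}

Now let $\mu\in\ga_k$ be nonzero. View it as a functional on $A$, and let
$I\subset A$ be the radical of its bilinear form. The ideal $I$ contains
$\gm^kA$, and its colength $l$ satisfies $1\le l\le k$. The ideal
$J=I\,\C[u,v]$ is $\Gamma$-invariant, and averaging over $\Gamma$ shows that
$J\cap A=I$. Moreover, $J$ contains $\gm^k\,\C[u,v]$. So it is supported at
the origin, and its colength $d$ is bounded in terms of $k$ and $n$.

Thus $J\in Z_{d,l}$, and $\mu$ lies in the image of (\ref{morph}). We conclude
that $\ga_k$ is covered by the images of finitely many varieties of dimension
at most $2k$. Proposition \ref{areole} follows.

\bigskip

\noindent
{\bf Note.}
For the torus, the bound $4\lfloor k/2\rfloor+1$ is stated in the preprint
\cite[Theorem 1.2]{T}. We have not checked that statement, and we do not use
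it.

\end{document}
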